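\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\operatorname{\mathbb{E}}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\vol{\operatorname{vol}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\ord{\operatorname{ord}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Burshtein's problem in non-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{multiplicity} of a partition of a group into finitely many cosets is the largest number of parts with the same index. Burshtein conjectured in 1976 an inequality, since proved, which for partitions of the integers bounds the prime factors of the indices in terms of the multiplicity. The known extensions to other groups rest on a lower bound for unions of cosets that fails in every finite non-solvable group. We find a substitute for this bound, and show that in an arbitrary group the primes are bounded in terms of the multiplicity and the largest number of primes dividing the order of a single composition factor of the associated finite quotient.
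\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Mirsky and Newman, and of Davenport and Rado, states that if the integers are partitioned into finitely many (and at least two) arithmetic progressions, then some modulus is repeated. In 1974, Herzog and Sch\"onheim~\cite{HS} conjectured that the same is true of the indices in a partition of any group into cosets. The first cases were settled by Berger, Felzenbaum and Fraenkel~\cite{BFF86,BFF87}, who dealt with finite nilpotent and pyramidal groups. Sun~\cite{Sun} later proved the conjecture for cosets of subnormal subgroups, Ginosar and Schnabel~\cite{GS} for groups whose order has two prime divisors, and Garonzi and Margolis~\cite{GM} for simple and symmetric groups. Very recently, Menon~\cite{Menon} proved it for solvable groups, and Owens and Hart~\cite{OH} for almost simple groups.

This paper concerns a quantitative question that lies behind several of these results: if no index occurs more than $M$ times, how large can the prime factors of the indices be? For the integers, Burshtein~\cite{Bur} conjectured an inequality (Theorem~\ref{thm:Z}, below) which implies that they are $O(M \log M)$. A bound of this kind has to take account of all the parts, since those whose index has a large prime factor may occupy an arbitrarily small proportion of the group.

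Burshtein's conjecture was proved by Simpson~\cite{Sim} and by Berger, Felzenbaum and Fraenkel (see~\cite{Sun}). Analogues were obtained in~\cite{BFF86,BFF87} for nilpotent and pyramidal groups, and in~\cite{Sun} for subnormal subgroups. Menon's argument~\cite{Menon}, though written for distinct indices, also bounds the primes in terms of $M$ when the group is solvable. The group-theoretic proofs use the fact that, in these settings, a union of cosets is at least as large as the union of the subgroups of the same sizes in a cyclic group. As we will see, that statement is false in \emph{every} finite non-solvable group. Here we will prove a weaker inequality that survives the presence of non-abelian composition factors, and use it to bound the primes.

A \emph{uniform cover} of a group $G$ is a finite family $\cA$ of left cosets $C_i = g_iH_i$, of subgroups of finite index, that covers each element of $G$ the same positive number of times.\footnote{This includes every partition into finitely many cosets, since there the indices are always finite~\cite{KZ}.} Its \emph{multiplicity} is the largest number of its members that share an index. We write $G_\cA$ for the quotient of $G$ by the largest normal subgroup contained in every $H_i$. This is a finite group, and each of the indices divides its order.

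\begin{theorem}\label{thm:main}
For all\/ $M,s \in \N$ there exists $p_0$ with the following property. Let\/ $\cA$ be a uniform cover of a group $G$ with multiplicity at most\/ $M$. If the order of each composition factor of\/ $G_\cA$ has at most $s$ distinct prime divisors, then every prime dividing an index of\/ $\cA$ is at most\/ $p_0$.
\end{theorem}

The solvable groups form the case $s = 1$. No restriction is placed on the number of composition factors, on their orders, or on the total number of primes that divide them. Our proof does not use the classification of finite simple groups, and it gives a bound that is almost linear in $M$.

\begin{theorem}\label{thm:quant}
Let\/ $\cA$ be a uniform cover of a group $G$ with multiplicity $M$, and suppose that the largest prime $p$ dividing $|G_\cA|$ is at least\/ $3$.
\begin{itemize}
\item[$(a)$] If the order of each composition factor of\/ $G_\cA$ has at most $s$ distinct prime divisors, then $p \le M (\log p)^{C^s}$, where $C$ is an absolute constant.
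\item[$(b)$] If each non-abelian composition factor of\/ $G_\cA$ has order at most $d$, then we have $p \le C_d \, M \log p \log\log p$, where $C_d$ depends only on $d$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows at once from part~$(a)$. Part~$(b)$ is sharp up to the factor $C_d \log\log p$, even for the integers (see Proposition~\ref{prop:sharp}).

Our second main result assumes nothing about the group, and involves only the indices. For comparison, we first recall the precise form of Burshtein's inequality.

\begin{theorem}[Simpson; Berger, Felzenbaum and Fraenkel]\label{thm:Z}
Let\/ $\cA$ be a partition of\/ $\Z$ into finitely many arithmetic progressions with multiplicity $M$, and let\/ $\cP$ be the set of primes that divide some modulus. Then $p \le M \prod_{q \in \cP} (1 - 1/q)^{-1}$ for every $p \in \cP$.
\end{theorem}

An inequality of the same shape turns out to hold in all groups.

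\begin{theorem}\label{thm:all}
Let\/ $\cA$ be a uniform cover of an arbitrary group with multiplicity $M$, and let\/ $\cP$ be the set of primes that divide some index. Then, for every $p \in \cP$,
$$\sqrt{p} \, \le \, M \prod_{q \in \cP} \bigg( 1 - \frac{1}{\sqrt{q}} \bigg)^{-3}.$$
In particular, $p \le M^2 \exp\big( O(\sqrt{|\cP|}) \big)$.
\end{theorem}

Thus, for given $M$ and $t$, only finitely many sets of $t$ primes can arise as $\cP$. Setting $M = 1$ in Theorems~\ref{thm:quant}$(a)$ and~\ref{thm:all}, we obtain the following restrictions on a counterexample to the Herzog--Sch\"onheim conjecture.

\begin{corollary}
There is an absolute constant $c > 0$ such that if\/ $\cA$ is a partition of a group $G$ into finitely many cosets with distinct indices, one of which is divisible by a prime $p \ge 3$, then the indices involve at least $c(\log p)^2$ primes, and some composition factor of\/ $G_\cA$ has order divisible by at least $c \log\log p$ primes.
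\end{corollary}

We do not settle the Herzog--Sch\"onheim conjecture itself, since our bounds say nothing when all the primes are small. Nor have we been able to remove the dependence on $s$ from Theorem~\ref{thm:main}.

In Section~\ref{sec:model} we set up the counting argument and define the boxes with which cosets will be compared. Section~\ref{sec:general} contains our two technical results, Theorems~\ref{thm:general} and~\ref{thm:union}. In Section~\ref{sec:all} we prove Theorem~\ref{thm:all} and give the example mentioned above, and in Section~\ref{sec:main} we prove Theorem~\ref{thm:quant}.

\section{Definition of the model}\label{sec:model}

The images of the cosets $C_i$ form a uniform cover of $G_\cA$ with the same indices, so from now on all groups will be finite. Given a normal subgroup $F$ of $G$, we view $G$ as a union of \emph{fibres} $x \in G/F$. The plan, which is that of~\cite{Menon}, is to choose $F$ so that each coset either contains a given fibre or covers very little of it. Cosets of the second kind must then overlap heavily in $G/F$, and we will show that this is impossible when the multiplicity is small.

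To be precise, let $X_i$ be the image of $C_i$ in $G/F$, and set
$$m_i := [G : H_iF], \qquad \ell_i := [F : H_i \cap F] \qquad \text{and} \qquad J := \{ i : \ell_i > 1 \}.$$
Then $X_i$ is a coset of index $m_i$ in $G/F$, we have $[G : H_i] = m_i\ell_i$, and $C_i$ contains a proportion $1/\ell_i$ of each fibre $x \in X_i$. For each $x \in G/F$, define
\begin{equation}\label{def:alpha}
\alpha(x) := \sum_{i \in J} \frac{|C_i \cap x|}{|F|} = \sum_{i \in J \,:\, x \in X_i} \frac{1}{\ell_i}.
\end{equation}
Uniformity will be used only through the following observation.

\begin{lemma}\label{lem:integer}
If\/ $\cA$ is a uniform cover, then $\alpha(x)$ is an integer for every $x \in G/F$.
\end{lemma}

\begin{proof}
If each element is covered $u$ times, then $\sum_i |C_i \cap x| / |F| = u$. Every term with $i \notin J$ is equal to $0$ or $1$.
\end{proof}

The subgroups $F$ that we use will be generated by \emph{$p$-elements}, that is, by elements whose order is a power of the prime $p$.

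\begin{lemma}\label{lem:pgen}
Let $F$ be generated by $p$-elements, and let\/ $Y$ be a proper subgroup of\/ $F$. Then every Sylow $p$-subgroup of\/ $F$ acts non-trivially on $F/Y$. In particular, $[F:Y] \ge p$.
\end{lemma}

\begin{proof}
The kernel of the action is a proper normal subgroup of $F$. If it contained one Sylow $p$-subgroup then it would contain all of them, which is impossible since they generate $F$.
\end{proof}

\subsection{The boxes $R(h)$}

Fix a finite set of primes $\cP$, and a real number $r(q)$ with $1 < r(q) \le q$ for each $q \in \cP$. For a positive rational $h = \prod_{q \in \cP} q^{v_q}$, set
$$r(h) := \prod_{q \in \cP} r(q)^{v_q} \qquad \text{and} \qquad k(h) := \frac{h}{r(h)}.$$
The functions $r$ and $k$ are completely multiplicative, and are at least $1$ on integers. We associate with $h$ the box
$$R(h) := \big[ 0, k(h) \big] \times \prod_{q \in \cP} \big[ 0, r(q)^{v_q} \big] \, \subseteq \, \R^{1 + |\cP|},$$
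which has volume $h$. For a finite set $\cH$ of such numbers, let $V(\cH)$ be the volume of $\bigcup_{h \in \cH} R(h)$. We say that a group whose order has all its prime divisors in $\cP$ is \emph{$r$-admissible} if
\begin{equation}\label{def:admissible}
\big| C_1 \cup \dots \cup C_t \big| \ge V\big( \{ |C_1|, \dots, |C_t| \} \big)
\end{equation}
for every family $C_1,\dots,C_t$ of left cosets of its subgroups.

When $r(q) = q$ for every $q$, the boxes of a set of integers intersect in volume equal to their greatest common divisor. By inclusion--exclusion, \eqref{def:admissible} is then the comparison with a cyclic group described in the Introduction. Reducing $r(q)$ transfers part of the side belonging to $q$ to the first coordinate, in which all of the boxes are nested. The cost of doing so is measured by
$$\kappa(r) := \prod_{q \in \cP} \bigg( 1 - \frac{1}{r(q)} \bigg)^{-1}.$$

\begin{lemma}\label{lem:corners}
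Let\/ $\cD$ be the set of numbers $h/n$, where $h \in \cH$ and $n$ is a positive integer with all its prime divisors in $\cP$. Then $\sum_{h \in \cD} h \le \kappa(r) V(\cH)$.
\end{lemma}

\begin{proof}
For $h = \prod q^{v_q} \in \cD$, consider the points of $R(h)$ whose $q$-coordinate exceeds $r(q)^{v_q - 1}$ for every $q \in \cP$. These form a set of volume $h/\kappa(r)$, and different values of $h$ give disjoint sets. All of these sets lie in $\bigcup_{h \in \cH} R(h)$, since $R(h/n) \subseteq R(h)$.
\end{proof}

\section{A general theorem}\label{sec:general}

Theorem~\ref{thm:quant} will be deduced from the two results of this section. The first turns admissibility into a lower bound on the multiplicity. It is an adaptation of the count made by Menon~\cite{Menon} with $r(q) = q$, which in turn builds on~\cite{BFF86,Sun}.

\begin{theorem}\label{thm:general}
Let\/ $\cA$ be a uniform cover of a finite group $G$ with multiplicity $M$, and let\/ $\cP$ be the set of primes dividing $|G|$. Let $F$ be a normal subgroup of\/ $G$ that is not contained in every $H_i$, and let\/ $\Lambda \subseteq \N$ contain a divisor of the index in $F$ of each proper subgroup of\/ $F$. If\/ $G/F$ is $r$-admissible, then
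$$M \cdot \kappa(r) \sum_{\lambda \in \Lambda} \frac{1}{\lambda} \, \ge \, 1.$$
\end{theorem}

The second, which is the main new ingredient of the paper, supplies a suitable function $r$.

\begin{theorem}\label{thm:union}
Let $s \in \N$ and set $A := (8 \cdot 13^s)^6$. Let $G$ be a finite group whose order has all its prime divisors in $\cP$. Suppose that the order of each non-abelian composition factor of\/ $G$ has at most $s$ distinct prime divisors, and that
\begin{equation}\label{def:r}
r(q) = \max\big\{ q^{1/A}, \, q/A \big\}
\end{equation}
for every prime $q$ dividing the order of such a factor. Then $G$ is $r$-admissible.
\end{theorem}

Let us explain why some such change to $r$ is necessary. By a theorem of Thompson~\cite[Corollary~3]{Tho}, every finite non-solvable group contains non-identity elements $x,y,z$, of pairwise coprime orders $a,b,c$, with $xyz = 1$. Each of the three points $1$, $x$ and $xy$ lies in two of the cosets $\langle x \rangle$, $x \langle y \rangle$ and $\langle z \rangle$, so the union of these cosets has at most $a + b + c - 3$ elements. In a cyclic group the subgroups of these orders cover $a + b + c - 2$ elements. Hence no non-solvable group is admissible for $r(q) = q$. We also cannot afford to lose a constant factor in~\eqref{def:admissible} for each composition factor, since there may be arbitrarily many of them. By weakening the model instead, we keep an inequality with constant $1$, and pay the factor $\kappa(r)$ only once.

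\begin{proof}[Proof of Theorem~\ref{thm:general}]
By assumption $J$ is non-empty. Set $U := \bigcup_{i \in J} X_i$ and $\cH := \{ |X_i| : i \in J \}$, and define $\cD$ as in Lemma~\ref{lem:corners}. Since $\alpha$ is positive on $U$, it is at least $1$ there by Lemma~\ref{lem:integer}, and so
$$|U| \le \sum_{x \in G/F} \alpha(x) = \sum_{i \in J} \frac{|X_i|}{\ell_i}.$$
For each $i \in J$ the number $\ell_i$ has a divisor $\lambda \in \Lambda$, and hence $|X_i|/\ell_i = h/\lambda$ for some $h \in \cD$. Moreover, $|X_i|/\ell_i = |G/F| / [G : H_i]$ determines the index of $H_i$, so each pair $(h,\lambda)$ arises from at most $M$ values of $i$. By Lemma~\ref{lem:corners}, it follows that
$$|U| \le M \sum_{\lambda \in \Lambda} \sum_{h \in \cD} \frac{h}{\lambda} \le M \cdot \kappa(r) V(\cH) \sum_{\lambda \in \Lambda} \frac{1}{\lambda}.$$
Since $G/F$ is $r$-admissible we have $V(\cH) \le |U|$, and the theorem follows on dividing by~$|U|$.
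\end{proof}

To prove Theorem~\ref{thm:union}, we first show that admissibility is preserved by extensions. The argument is a version of the compression used by Rogers for residue classes (see~\cite[Chapter~V]{HR}), and in~\cite{BFF87,Sun} for cosets.

\begin{lemma}\label{lem:extension}
Let $N$ be a normal subgroup of\/ $G$. If\/ $N$ and $G/N$ are $r$-admissible, then so is\/~$G$.
\end{lemma}

\begin{proof}
Given cosets $C_i = g_iH_i$ in $G$, let $X_i$ be the image of $C_i$ in $G/N$, and set $h_i' := |X_i|$ and $h_i'' := |H_i \cap N|$, so that $|C_i| = h_i'h_i''$. After translating a fibre $x \in G/N$ to $N$, each $C_i$ with $x \in X_i$ meets it in a coset of size $h_i''$. Applying~\eqref{def:admissible} in $N$, and then in $G/N$, we obtain
\begin{align*}
\bigg| \bigcup_i C_i \bigg| & \ge \sum_{x \in G/N} \vol\bigg( \bigcup_{i \,:\, x \in X_i} R(h_i'') \bigg) = \int \bigg| \bigcup_{i \,:\, y \in R(h_i'')} X_i \bigg| \, dy\\
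& \ge \int \vol\bigg( \bigcup_{i \,:\, y \in R(h_i'')} R(h_i') \bigg) \, dy = \vol\bigg( \bigcup_i R(h_i') \times R(h_i'') \bigg).
\end{align*}
Now, for any boxes $E_i$ in a common Euclidean space and any $u_i,v_i > 0$, we have
$$\vol\bigg( \bigcup_i E_i \times [0,u_i] \times [0,v_i] \bigg) \ge \vol\bigg( \bigcup_i E_i \times [0,u_iv_i] \bigg).$$
Indeed, above a point $y \in \bigcup_i E_i$ the set on the right has length $\max\{ u_iv_i : y \in E_i \}$, and the set on the left has at least this area. We use this $1 + |\cP|$ times, to merge each coordinate of $R(h_i')$ with the corresponding coordinate of $R(h_i'')$. The resulting boxes are $R(h_i'h_i'')$, and~\eqref{def:admissible} follows.
\end{proof}

It remains to deal with a single composition factor. For this we need only Lagrange's theorem, in the form
\begin{equation}\label{eq:lagrange}
|C \cap C'| \le \gcd\big( |C|, |C'| \big),
\end{equation}
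which holds because two left cosets are either disjoint, or meet in a coset of the intersection of their subgroups.

\begin{lemma}\label{lem:few:primes}
Let\/ $T$ be a finite group whose order has at most $s$ distinct prime divisors, all of which lie in $\cP$ and satisfy~\eqref{def:r}. Then $T$ is $r$-admissible.
\end{lemma}

\begin{proof}
Set $Z := 13^s$, $B := (8Z)^2$ and $\eps := 1/(8Z^2)$, so that $A = B^3$ and $\eps/8 = 1/B$. Let $\cN$ be the set of positive integers all of whose prime divisors divide $|T|$. We begin with some estimates for $k$ and $r$ on $\cN$. Each prime $q \in \cN$ satisfies $k(q) = \min\{ q^{1 - 1/A}, A \} \ge \sqrt{2}$, so
$$\sum_{n \in \cN} k(n)^{-1/4} \le \big( 1 - 2^{-1/8} \big)^{-s} \le Z.$$
It follows that, for every $y \ge 1$,
\begin{equation}\label{eq:sums}
\sum_{\substack{a \in \cN \\ k(a) \ge y}} \frac{1}{k(a)} \le \frac{Z}{\sqrt{y}} \qquad \text{and} \qquad \sum_{\substack{a,b \in \cN \\ k(b) \ge \max\{k(a),y\}}} \frac{1}{k(b)} \le \frac{Z^2}{\sqrt{y}},
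\end{equation}
where in the second sum we used $1/k(b) \le y^{-1/2} k(a)^{-1/4} k(b)^{-1/4}$. Next, if $n \in \cN$ and $k(n) < A$, then $k(q) = q^{1-1/A}$ for every prime $q \mid n$, and hence $r(n) = k(n)^{1/(A-1)}$. Since $(\log A)/(A-1) \le 1/(2B)$, we deduce that
\begin{equation}\label{eq:small}
k(n) < A \qquad \Longrightarrow \qquad r(n) \le 1 + 1/B.
\end{equation}

Now let $C_1,\dots,C_t$ be cosets in $T$, of sizes $h_1,\dots,h_t$. If $h_i$ divides $h_j$ for some $j \ne i$, then $R(h_i) \subseteq R(h_j)$ and we may discard $C_i$. We may therefore assume that no size divides another, and that $k(h_1) \ge \dots \ge k(h_t)$. For $j < i$, set
$$d_{ij} := \gcd(h_i,h_j), \qquad a_{ij} := h_i / d_{ij} \qquad \text{and} \qquad b_{ij} := h_j / d_{ij}.$$
Then $a_{ij} \ge 2$ and $k(a_{ij}) \le k(b_{ij})$, and for fixed $j$ the pair $(a_{ij},b_{ij})$ determines $i$. Set $\rho_i := \min_{j < i} r(a_{ij})$, with $\rho_1 := \infty$. For $j < i$ the box $R(h_i) \cap R(h_j)$ has volume $k(h_i) r(d_{ij}) = h_i / r(a_{ij})$, so the volume added to the union by $R(h_i)$ is at most $h_i(1 - 1/\rho_i)$.

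Call $i$ \emph{isolated} if $k(a_{ij}) \ge A$ for every $j < i$, and \emph{crowded} otherwise. If $i$ is crowded then $1 - 1/\rho_i \le 1/B = \eps/8$, by~\eqref{eq:small}. Hence
\begin{equation}\label{eq:model:upper}
V\big( \{h_1,\dots,h_t\} \big) \le \sum_{i \text{ isolated}} h_i \bigg( 1 - \frac{1}{\rho_i} \bigg) + \sum_{i \text{ crowded}} \frac{\eps h_i}{8}.
\end{equation}
To bound the union of the cosets from below, let $w_i := 1$ if $i$ is isolated and $w_i := \eps$ if $i$ is crowded, and keep each $C_i$ independently with probability $w_i$. Applying Bonferroni's inequality to the cosets that are kept, taking expectations and using~\eqref{eq:lagrange}, we obtain
\begin{equation}\label{eq:bonferroni}
\big| C_1 \cup \dots \cup C_t \big| \ge \sum_i w_ih_i - \sum_{j < i} w_iw_j d_{ij}.
\end{equation}
We divide the pairs $(i,j)$ in the last sum into three classes.

\medskip
\noindent\emph{Class 1: $j$ is crowded.} Fix such a $j$, and note that $d_{ij} = h_j/b_{ij} \le h_j/k(b_{ij})$. If $i$ is isolated then $k(b_{ij}) \ge k(a_{ij}) \ge A$. We apply the second bound in~\eqref{eq:sums}, with $y = 1$ for the crowded $i$ and with $y = A$ for the isolated $i$. It shows that these pairs contribute at most
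$$\eps h_j \bigg( \eps Z^2 + \frac{Z^2}{\sqrt{A}} \bigg) \le \frac{\eps h_j}{4}.$$

\noindent\emph{Class 2: $j$ is isolated, $r(b_{ij}) \ge \rho_j/2$ and $k(b_{ij}) \ge B^2$.} For fixed $j$, writing $b_{ij} = r(b_{ij})k(b_{ij})$ and using the second bound in~\eqref{eq:sums} with $y = B^2$, these pairs contribute at most
$$\frac{2h_j}{\rho_j} \cdot \frac{Z^2}{B} \le \frac{h_j}{2\rho_j}.$$

\noindent\emph{Class 3: $j$ is isolated, and the pair is not in Class 2.} This time we fix $i$. We claim that the numbers $a_{ij}$, for $(i,j)$ in Class~3, are distinct, and that all but at most one of them satisfy $k(a_{ij}) > B$. To see this, suppose that $j' < j < i$ and that $(i,j)$ is in Class~3, and set
$$c := \frac{d_{ij}}{\gcd(d_{ij},d_{ij'})} = \frac{a_{ij'}}{\gcd(a_{ij},a_{ij'})}.$$
Since $\gcd(d_{ij},d_{ij'})$ divides both $h_j$ and $h_{j'}$, the number $a_{jj'}$ divides $b_{ij}c$. If $k(c) \le B$, then $r(c) \le 2$ by~\eqref{eq:small}, and so
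$$\rho_j \le r(a_{jj'}) \le 2r(b_{ij}) \qquad \text{and} \qquad B^3 = A \le k(a_{jj'}) \le B \cdot k(b_{ij}).$$
This would place $(i,j)$ in Class~2. Hence $k(c) > B$, which implies both that $a_{ij'} \ne a_{ij}$ and that $k(a_{ij'}) > B$. The claim follows, the only possible exception being the largest $j$.

We can now apply the first bound in~\eqref{eq:sums} to $d_{ij} = h_i/a_{ij}$. If $i$ is isolated, then $r(a_{ij}) \ge \rho_i$ and $k(a_{ij}) \ge A$, so the pairs $(i,j)$ in Class~3 contribute at most
$$\frac{h_i}{\rho_i} \cdot \frac{Z}{\sqrt{A}} \le \frac{h_i}{2\rho_i}.$$
If $i$ is crowded then, using $a_{ij} \ge 2$ for the exceptional pair, they contribute at most
$$\eps h_i \bigg( \frac{1}{2} + \frac{Z}{\sqrt{B}} \bigg) = \frac{5\eps h_i}{8}.$$

\medskip
In total, we have charged at most $h_i/\rho_i$ to each isolated $i$, and at most $7\eps h_i/8$ to each crowded $i$. The right-hand side of~\eqref{eq:bonferroni} is therefore at least that of~\eqref{eq:model:upper}, which proves~\eqref{def:admissible}.
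\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
A group of prime order $q$ is $r$-admissible for every $r$, since $R(1) \subseteq R(q)$, so the right-hand side of~\eqref{def:admissible} is the size of the largest coset. Each non-abelian composition factor of $G$ is $r$-admissible by Lemma~\ref{lem:few:primes}. The theorem now follows from Lemma~\ref{lem:extension}, by induction on the length of a composition series.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

For Theorem~\ref{thm:all} we do not need the boxes, and will instead compare the first two moments of $\alpha$. The technique of bounding the second moment of the proportion of a fibre that is covered comes from the work of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{DUS,SFES} on covering systems. Owens and Hart~\cite{OH} have also used the pairwise intersections of the sets $X_i$, by averaging over the largest of them. The quadratic form below is a standard one in the theory of greatest common divisor matrices (cf.~\cite{LS}).

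\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $G$ is finite. Let $F$ be the subgroup generated by the $p$-elements of $G$, which is normal and has index prime to $p$. Some $H_i$ has index divisible by $p$, so $J$ is non-empty, and by Lemma~\ref{lem:pgen} we have $\ell_i \ge p$ for every $i \in J$.

In what follows, $m$, $m'$ and $\ell$ range over the positive integers with all their prime divisors in $\cP$. Let $w(m)$ be the sum of $1/\ell_i$ over those $i \in J$ with $m_i = m$. Each pair $(m_i,\ell_i)$ occurs at most $M$ times, so
\begin{equation}\label{eq:w}
w(m) \le M \sum_{\ell \ge p} \frac{1}{\ell} \le \frac{M}{\sqrt{p}} \sum_\ell \frac{1}{\sqrt{\ell}} = \frac{M}{\sqrt{p}} \prod_{q \in \cP} \bigg( 1 - \frac{1}{\sqrt{q}} \bigg)^{-1}.
\end{equation}
Let $x$ be a uniformly random element of $G/F$. By~\eqref{def:alpha} we have $\E[\alpha(x)] = \sum_m w(m)/m > 0$. By~\eqref{eq:lagrange}, the probability that $x \in X_i \cap X_j$ is at most $1/\lcm(m_i,m_j)$. Writing $v_q(m)$ for the exponent of $q$ in $m$, it follows that
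\begin{align*}
\E\big[ \alpha(x)^2 \big] & \le \sum_{m,m'} \frac{w(m)w(m')}{\sqrt{mm'}} \prod_{q \in \cP} q^{-|v_q(m) - v_q(m')|/2}\\
& \le \sum_m \frac{w(m)^2}{m} \prod_{q \in \cP} \sum_{v \in \Z} q^{-|v|/2} \, \le \, \prod_{q \in \cP} \bigg( 1 - \frac{1}{\sqrt{q}} \bigg)^{-2} \sum_m \frac{w(m)^2}{m},
\end{align*}
where the second step uses the inequality $2uu' \le u^2 + u'^2$. Combining this with~\eqref{eq:w} gives
$$\E\big[ \alpha(x)^2 \big] \le \frac{M}{\sqrt{p}} \prod_{q \in \cP} \bigg( 1 - \frac{1}{\sqrt{q}} \bigg)^{-3} \cdot \E\big[ \alpha(x) \big].$$
But $\alpha(x) \le \alpha(x)^2$ for every $x$, by Lemma~\ref{lem:integer}, and the first claim follows. For the second, note that $\sum_{q \in \cP} q^{-1/2} \le 2\sqrt{|\cP|}$.
\end{proof}

The following simple example shows that the primes can be as large as $M \log M$, so Theorem~\ref{thm:quant}$(b)$ cannot be much improved.

\begin{prop}\label{prop:sharp}
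For every $M \ge 2$ there is a partition of\/ $\Z$ into finitely many arithmetic progressions, with multiplicity at most $M$, whose moduli are all divisible by a prime $p = (1 + o(1)) M \log M$.
\end{prop}

\begin{proof}
Let $p$ be the largest prime not exceeding $\sum_{n = 1}^M \lfloor M/n \rfloor$, which has the stated size by the prime number theorem. Label each residue class modulo $p$ with an integer $1 \le n \le M$, using each label $n$ at most $\lfloor M/n \rfloor$ times, and split each class with label $n$ into $n$ classes modulo $pn$. The modulus $pn$ then occurs at most $M$ times.
\end{proof}

\section{Burshtein's problem}\label{sec:main}

We now turn to Theorem~\ref{thm:quant}. To apply Theorem~\ref{thm:general} we must choose the subgroup $F$, bound the sum over $\Lambda$, and estimate $\kappa(r)$, and we will do so in this order. Throughout the section $G = G_\cA$, and $p \ge 3$ is the largest prime dividing $|G|$. By the definition of $G_\cA$, no non-trivial normal subgroup of $G$ is contained in every $H_i$.

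\subsection{Choosing the subgroup $F$}

Let $F$ be minimal among the normal subgroups of $G$ whose order is divisible by $p$. The $p$-elements of $F$ generate another such subgroup, so they generate $F$. Let $F_0$ be maximal among the normal subgroups of $G$ that are properly contained in $F$. Then $p \nmid |F_0|$, and $F/F_0$ is a direct power of a composition factor $T$ of $G$ whose order is divisible by $p$.

Let $\Lambda_1$ be the set of integers $n \ge p$ all of whose prime divisors divide $|T|$, and set
$$\Lambda_2 := \big\{ q^{\ord_p(q)} : q < p \text{ is prime} \big\},$$
where $\ord_p(q)$ is the multiplicative order of $q$ modulo $p$. The next lemma extends a divisibility lemma that Menon~\cite{Menon} proved for solvable groups.

\begin{lemma}\label{lem:indices}
The index in $F$ of every proper subgroup of\/ $F$ has a divisor in $\Lambda_1 \cup \Lambda_2$.
\end{lemma}

We will use three standard facts about a $p$-group $P$ acting by automorphisms on a finite group $L$ of order prime to $p$; see~\cite[Section~3E]{Isa}. Here $C_L(P)$ denotes the subgroup of fixed points.
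\begin{itemize}
\item[$(i)$] Every $P$-invariant $q$-subgroup of $L$ lies in a $P$-invariant Sylow $q$-subgroup of $L$.
\item[$(ii)$] If $Q$ is a $P$-invariant Sylow $q$-subgroup of $L$, then $C_Q(P)$ is a Sylow $q$-subgroup of~$C_L(P)$.
\item[$(iii)$] If $L' \le L$ is $P$-invariant, then $P$ fixes exactly $[C_L(P) : C_{L'}(P)]$ cosets of $L'$ in $L$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:indices}]
Let $Y$ be a proper subgroup of $F$, of index $\ell$. If $YF_0 \ne F$, then $[F : YF_0]$ divides both $\ell$ and $|F/F_0|$. It is at least $p$ by Lemma~\ref{lem:pgen}, so it belongs to $\Lambda_1$.

Suppose then that $YF_0 = F$, and set $Y_0 := Y \cap F_0$. Now $\ell = [F_0 : Y_0]$ is prime to $p$, so $Y$ contains a Sylow $p$-subgroup $P$ of $F$. This subgroup acts by conjugation on $F_0$ and on $Y_0$, and the bijection $xY_0 \mapsto xY$ identifies its action on $F_0/Y_0$ with its action on $F/Y$. By~$(iii)$ and Lemma~\ref{lem:pgen}, we therefore have
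$$\ell' := \big[ C_{F_0}(P) : C_{Y_0}(P) \big] < \ell.$$
Hence there is a prime $q$ such that the powers $q^u$ and $q^v$ exactly dividing $\ell'$ and $\ell$ satisfy $u < v$. Since $q$ divides $|F_0|$, we have $q < p$.

By~$(i)$, we can choose a $P$-invariant Sylow $q$-subgroup $Q'$ of $Y_0$, and a $P$-invariant Sylow $q$-subgroup $Q \ge Q'$ of $F_0$. Then $[Q : Q'] = q^v$, and by~$(ii)$ and~$(iii)$ exactly $[C_Q(P) : C_{Q'}(P)] = q^u$ of these cosets are fixed by $P$. All other orbits have size divisible by $p$, so $q^v \equiv q^u \pmod p$. Thus $\ord_p(q) \le v - u$, and $q^{\ord_p(q)}$ divides $\ell$.
\end{proof}

\subsection{The sum over $\Lambda$}

Both sets are sparse enough that their reciprocal sums are not much larger than $1/p$.

\begin{lemma}\label{lem:Lambda}
If\/ $|T|$ has at most $s$ distinct prime divisors, then
$$\sum_{\lambda \in \Lambda_1} \frac{1}{\lambda} \le \frac{e (2\log p)^s}{p} \qquad \text{and} \qquad \sum_{\lambda \in \Lambda_2} \frac{1}{\lambda} = O\bigg( \frac{\log\log p}{p} \bigg).$$
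If\/ $T$ is abelian, then the first sum is equal to $1/(p-1)$.
\end{lemma}

\begin{proof}
Set $\eta := 1/\log p \in (0,1)$. For $\lambda \ge p$ we have $1/\lambda \le p^{\eta - 1} \lambda^{-\eta} = (e/p) \lambda^{-\eta}$. Since $1 - 2^{-\eta} \ge \eta/2$, the sum of $\lambda^{-\eta}$ over $\Lambda_1$ is at most $(2/\eta)^s$, which gives the first bound. If $T$ is abelian then it has order $p$, and $\Lambda_1 = \{p,p^2,\dots\}$.

The set $\Lambda_2$ has fewer than $p$ elements, so those larger than $p^2$ contribute at most $1/p$. The others have the form $q^f$ with $f = \ord_p(q) \le 2\log_2 p$. There are at most $f$ residues of order $f$ modulo $p$, so there are at most $(2\log_2 p)^2$ such elements. They are distinct integers of the form $jp + 1$ with $j \ge 1$, and hence contribute $O\big( (\log\log p)/p \big)$.
\end{proof}

\subsection{Estimating $\kappa(r)$}

Let $\cP$ be the set of primes dividing $|G|$.

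\begin{proof}[Proof of Theorem~\ref{thm:quant}]
For part~$(a)$, set $A := (8 \cdot 13^s)^6$ and define $r(q)$ by~\eqref{def:r} for every $q \in \cP$. Then $G/F$ is $r$-admissible, by Theorem~\ref{thm:union}. The factor of $\kappa(r)$ corresponding to $q$ is at most $(1 - 2^{-1/A})^{-1} \le 2A$ if $q \le 2A$, and is at most $(1 - A/q)^{-1} \le e^{2A/q}$ if $q > 2A$. Since $\log\log p \ge \log\log 3 > 0$, Mertens' theorem gives
$$\log \kappa(r) \le 2A \log(2A) + 2A \sum_{q \le p} \frac{1}{q} = O\big( A^2 \log\log p \big).$$
By Lemma~\ref{lem:indices} we may apply Theorem~\ref{thm:general} with $\Lambda = \Lambda_1 \cup \Lambda_2$. Using Lemma~\ref{lem:Lambda}, we obtain
$$p \le M \cdot \kappa(r) \Big( e(2\log p)^s + O(\log\log p) \Big) \le M (\log p)^{O(A^2)},$$
where the implied constants are absolute. The exponent is at most $C^s$ for a suitable absolute constant $C$, which proves~$(a)$.

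For part~$(b)$ we may assume that $p > d$, so $T$ is abelian. Take $s = d$, define $r(q)$ by~\eqref{def:r} for $q \le d$, and set $r(q) := q$ for $q > d$. No prime larger than $d$ divides the order of a non-abelian composition factor, so Theorem~\ref{thm:union} again shows that $G/F$ is $r$-admissible. Now Mertens' theorem gives $\kappa(r) = O_d(\log p)$, and by Lemma~\ref{lem:Lambda} the sum over $\Lambda_1 \cup \Lambda_2$ is $O\big( (\log\log p)/p \big)$. Theorem~\ref{thm:general} therefore yields $p = O_d\big( M \log p \log\log p \big)$.
\end{proof}

The proof of Lemma~\ref{lem:few:primes} used no property of cosets other than~\eqref{eq:lagrange}, so the lemma holds for any family of finite sets that satisfies this inequality and whose sizes involve at most $s$ primes. The bound in Theorem~\ref{thm:quant}$(a)$ becomes trivial once $s$ exceeds a constant multiple of $\log\log p$, as happens for the alternating group of degree $p$. To go further one would presumably need to use the subgroup structure of the simple groups. We do not know whether the primes can be bounded in terms of $M$ alone in every group.

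\end{document}
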